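# The exact threshold for nontrivial-phase solitons in discrete nonlinear Schrödinger equations with next-nearest-neighbor couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons with nontrivial phases in the focusing discrete nonlinear Schrödinger lattice in which the next-nearest-neighbor coupling is $\kappa$ times the nearest-neighbor coupling $\epsilon$. For $0\le\kappa\le1/4$ we prove that every soliton is real up to a constant phase, whatever its shape and whatever the value of $\epsilon>0$. The bound is sharp: for $\kappa>1/4$ and $\epsilon(1+\kappa)\le1/3$, a variational construction gives infinitely many nontrivial-phase solitons. We also give a variational approximation whose error is controlled through the pitchfork bifurcations of such solitons and can be made of arbitrarily high order in $\epsilon$. For three excited sites it yields the bifurcation curve in closed form.

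## 1. Introduction

The discrete nonlinear Schrödinger (DNLS) equation describes light in waveguide arrays and condensates in optical lattices, among other systems [1]. On a chain with nearest-neighbor coupling, its solitons are real up to a constant phase. This changes when next-nearest-neighbor (NNN) coupling is present, as it is in zigzag arrays [2].

Solitons with nontrivial phases were identified near the anti-continuum (AC) limit in Ref. [3], which asked for a more general description of the phase distributions that a given coupling allows. Chong, Carretero-González, Malomed and Kevrekidis [4] described three- and four-site solitons of this kind with a variational approximation (VA). They predicted the critical couplings at which these solitons appear, checked the predictions numerically, and left the validity of the VA open.

Error estimates for the VA were later proved for real solitons of the nearest-neighbor lattice [5]. The three- and four-site bifurcations were also found in Klein–Gordon chains [6], and certain degenerate four-site phase patterns were shown not to persist [7,8]. These results concern a fixed set of excited sites and weak coupling. Recent work at stronger coupling treats real profiles [9,10].

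We consider the model of Ref. [4], with $k_1=1$, $k_2=\kappa\ge0$ and $k_0=-2(k_1+k_2)$:

$$
i\dot u_n+|u_n|^2u_n=-\epsilon(Ku)_n,\qquad
(Ku)_n=(u_{n+1}+u_{n-1}-2u_n)+\kappa(u_{n+2}+u_{n-2}-2u_n). \tag{1}
$$

Here $n\in\mathbb Z$ and $\epsilon>0$. Equation (1) conserves the power $\sum_n|u_n|^2$ and is invariant under phase shifts, translations and reflections.

Our goal is to find the critical value of $\kappa$ for nontrivial phases without prescribing the excited sites and without expanding in $\epsilon$. We prove the following.

- For $\kappa\le1/4$ there is no nontrivial-phase soliton at any $\epsilon>0$ (Theorem 1).
- For $\kappa>1/4$ and $\epsilon(1+\kappa)\le1/3$ there are infinitely many (Theorem 2). Hence the critical value is exactly $1/4$ for every $\epsilon<4/15$.
- For a prescribed block of excited sites, a VA with $2j$ further free sites on each side predicts the critical values with error $O(\epsilon^{4j+3})$ (Theorem 3). This covers the three bifurcations of nontrivial-phase solitons studied in Ref. [4].

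The ratio $1/4$ is familiar in other settings. The linear dispersion relation of Eq. (1) ceases to be monotone there [2], and frustrated chains of unit spins acquire helical ground states there [11]. What is new, to our knowledge, is that it bounds all solitons of Eq. (1) at all coupling strengths. This does not follow from linear theory, as shown in Sec. 3.3.

Section 2 derives an exact phase condition and proves Theorem 1. Section 3 contains the variational construction, the VA and its error estimates. Section 4 gives our conclusions and some open problems.

## 2. Steady states

Substituting $u_n=\phi_ne^{it}$ into Eq. (1) gives

$$
F_n(\phi)\equiv(|\phi_n|^2-1)\phi_n+\epsilon(K\phi)_n=0. \tag{2}
$$

Any other frequency on the same side of the linear band reduces to this one by rescaling $\epsilon$. A *soliton* is a nonzero solution with $\phi_n\to0$ as $|n|\to\infty$. Its phases are *trivial* if $e^{i\beta}\phi$ is real for some constant $\beta$, and *nontrivial* otherwise. For $\kappa>0$ we write throughout

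$$
h=\frac1{4\kappa},\qquad \sigma=\epsilon(1+\kappa).
$$

### 2.1. The phase condition

Let $\phi$ be a soliton. Put $w_n=(-1)^n\phi_n/\sqrt\epsilon$, $r_n=|w_n|$ and $U_n=r_n^2-\epsilon^{-1}-2-2\kappa$. Equation (2) becomes

$$
U_nw_n=w_{n+1}+w_{n-1}-\kappa(w_{n+2}+w_{n-2}). \tag{3}
$$

At a site where $r_n$ is largest, Eq. (3) gives $U_n\le2+2\kappa$. Since $U_n$ increases with $r_n$, this bound holds at every site.

Write $z\wedge z'=\operatorname{Im}(z^*z')$ and define

$$
x_n=w_n\wedge w_{n+1},\qquad y_n=w_{n-1}\wedge w_{n+1},\qquad X_n=y_n+y_{n+1}.
$$

Taking the wedge product of Eq. (3) with $w_n$ shows that $x_n-\kappa X_n$ does not depend on $n$. This is the conserved current used in Refs. [7,8]. It vanishes at infinity, so

$$
x_n=\kappa X_n. \tag{4}
$$

Any three complex numbers $w_{n-1},w_n,w_{n+1}$ also satisfy

$$
y_nw_n=x_{n-1}w_{n+1}+x_nw_{n-1}. \tag{5}
$$

Using Eq. (5) at $n\pm1$ together with Eq. (4), we find

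$$
\begin{aligned}
x_n(w_{n+1}-\kappa w_{n+2})&=\kappa(y_nw_{n+1}+x_{n+1}w_n),\\
x_{n-1}(w_{n-1}-\kappa w_{n-2})&=\kappa(y_nw_{n-1}+x_{n-2}w_n).
\end{aligned}
$$

Multiply Eq. (3) by $x_{n-1}x_n$, insert these identities, and use Eq. (5) once more. If $w_n\ne0$, the result is

$$
U_nx_{n-1}x_n=\kappa\,(y_n^2+x_{n-1}x_{n+1}+x_{n-2}x_n). \tag{6}
$$

If $w_n=0$, then $x_{n-1}=x_n=0$. The first identity above gives $y_nw_{n+1}=0$, hence $y_n=0$, so Eq. (6) holds in this case too.

For $\kappa>0$ set

$$
\Omega=\epsilon^{-1}+2+4\kappa+h,\qquad V_n=r_n^2-\Omega=U_n-h-2\kappa .
$$

Equations (4)–(6) then give

$$
4h|y_n|\,r_n\le|X_{n-1}|\,r_{n+1}+|X_n|\,r_{n-1}, \tag{I$_n$}
$$

$$
(V_n+h+2\kappa)X_{n-1}X_n=4hy_n^2+\kappa(X_{n-1}X_{n+1}+X_{n-2}X_n). \tag{Q$_n$}
$$

If $\kappa\le1/4$, then $h\ge1$, and for every $\epsilon>0$

$$
\Omega>2+h+h^{-1}\ge4,\qquad V_n\le2-h\le1. \tag{7}
$$

### 2.2. Absence of nontrivial phases for $\kappa\le1/4$

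**Theorem 1.** *Let $0\le\kappa\le1/4$ and $\epsilon>0$. Every soliton of Eq. (2) has trivial phases.*

The proof rests on a maximum principle for $y_n$. If the amplitudes $r_n$ were all equal, $(\mathrm I_n)$ alone would give it. The difficulty is that they are not. We use $(\mathrm Q_n)$ to show that amplitude variations cannot sustain a maximum of $|y_n|$.

**Lemma.** *Let $h\ge1$, $\kappa=1/(4h)$ and $\Omega\ge4$. Suppose that real numbers $y_n$ and $r_n\ge0$ satisfy $V_n=r_n^2-\Omega\le1$, $(\mathrm I_n)$ and $(\mathrm Q_n)$ for all $n$. If $y_0=1$ and $|y_n|\le1$ for all $n$, then $y_1=y_{-1}=1$.*

*Proof.* Put $\eta=h-1\ge0$. The hypotheses are invariant under $n\to-n$, which sends $X_n$ to $X_{-n-1}$.

*Step 1: choice of a side.* We have $|X_n|\le2$ and $X_{-1},X_0\ge0$. The right-hand side of $(\mathrm Q_0)$ is at least $4h-8\kappa\ge2$, so $X_{-1},X_0>0$. Define

$$
a=\frac{1-y_1}{X_0}\ge0,\qquad b=\frac{1-y_2}{X_0}\in[0,1+a],
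$$

so that

$$
\frac2{X_0}=1+a,\qquad \frac{2y_1}{X_0}=1-a,\qquad \frac{X_1}{X_0}=1-b.
$$

Let $a',b'$ be the reflected quantities. We must show that $a=a'=0$. By $(\mathrm Q_0)$,

$$
V_0=h(a+a'+aa')-\kappa(b+b')\ \ge\ a+a'-\kappa(b+b')\ \ge\ -\tfrac12, \tag{8}
$$

and therefore $r_0^2\ge7/2$.

Write $X_0^2=4(1-\alpha)$ and $X_{-1}^2=4(1-\alpha')$, and set

$$
f(a)=\frac{\alpha}{2-\alpha}=\frac{a(2+a)}{2+2a+a^2}.
$$

This function is increasing. The Cauchy–Schwarz inequality applied to $(\mathrm I_0)$ gives

$$
r_1^2+r_{-1}^2\ge\frac{4h^2r_0^2}{2-\alpha-\alpha'}\ge2h^2r_0^2\,\bigl(1+f(a)+f(a')\bigr).
$$

Hence $V_1+V_{-1}-2V_0\ge14\eta+7f(a)+7f(a')$. After a reflection if necessary, we may assume that

$$
V_1-V_0\ge7\eta+7f(a)+\kappa(b'-b). \tag{9}
$$

By (8) and (9),

$$
1\ge V_1\ge7\eta+7f(a)+a+a'-\tfrac b2\ge7f(a)-\tfrac12 .
$$

Thus $f(a)\le3/14<9/41=f(1/4)$, so $a<1/4$. In this range $7f(a)\ge6a$. We conclude that

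$$
V_1\ge7\eta+7a+a'-\tfrac b2,\qquad V_1\ge-\tfrac12,\qquad r_0^2\le r_1^2+\tfrac b4. \tag{10}
$$

*Step 2: a first bound on $b$.* Dividing $(\mathrm Q_1)$ by $X_0^2$ gives

$$
(1-b)\Bigl(V_1+h+2\kappa-\kappa\frac{X_{-1}}{X_0}\Bigr)=h(1-a)^2+\kappa\frac{X_2}{X_0}.
$$

Since $|X_n|/X_0\le1+a<5/4$, the second factor on the left exceeds $\frac12-\frac5{16}$ and the right-hand side exceeds $\frac9{16}-\frac5{16}$. Hence $b<1$, that is, $X_1>0$.

By (10), $r_1^2\ge7/2$ and $r_0/r_1\le1+b/28$. Dividing $(\mathrm I_1)$ by $X_0r_1$ yields

$$
\frac{r_2}{r_1}\ge2(1-a)-(1-b)\Bigl(1+\frac b{28}\Bigr)\ge1+\zeta,\qquad \zeta\equiv\tfrac{27}{28}\,b-2a. \tag{11}
$$

If $\zeta\ge0$, this implies $V_2\ge V_1+2r_1^2\zeta\ge V_1+7\zeta$. Because $V_1,V_2\le1$, we have $V_1+7\zeta\le1$ for either sign of $\zeta$. With (10) this gives

$$
\tfrac{25}4\,b-7a\le1,\qquad\text{and so}\qquad b<\tfrac{11}{25}. \tag{12}
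$$

*Step 3: $a$ and $a'$ are controlled by $b$.* Introduce

$$
\tau=\frac b{1-b}<1,\qquad \xi=\frac{X_2}{X_1},\qquad
G=\frac{(1-a)^2}{1-b}-1\le\frac{b-\frac74a}{1-b}\le\tau .
$$

Since $X_{-1}/X_0\le1+a$, identity $(\mathrm Q_1)$ gives $V_1\le hG+\kappa(\xi-1+a)$. Put $\beta=G+b/2-7a-a'$, so that $\beta<2$. Using $hG\le G+\eta$ and (10), we obtain

$$
1-\xi-a\le4(1+\eta)(\beta-6\eta)\le4\beta .
$$

In other words,

$$
1-\xi\le4G+2b-27a-4a'. \tag{13}
$$

On the other hand, $\xi-1=(y_3-y_1)/X_1\le a/(1-b)$. Combining this with (13) and multiplying by $1-b$ gives

$$
(33-27b)\,a+4(1-b)\,a'\le(6-2b)\,b. \tag{14}
$$

It therefore suffices to prove that $b=0$.

For $b<11/25$ we have $33-27b\ge4(6-2b)$, so (14) implies $a\le b/4$. Then $\zeta\ge13b/28$, and (12) gives $b\le2/9$. Consequently $r_1^2\ge\Omega-1/9\ge35/9$. Using this in (11), together with (10), we find

$$
1\ge V_2\ge V_1+\tfrac{70}9\zeta\ge7\eta+L,\qquad L\equiv7b-9a\ge\tfrac{19}4\,b. \tag{15}
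$$

We record the consequences:

$$
b\le\tfrac4{19},\qquad \tau\le\tfrac{19}{15}\,b\le\tfrac4{15},\qquad V_2\ge hL,\qquad
\frac{r_3^2}{r_1^2}\le\frac{\Omega+1}{\Omega-\frac19}\le\frac97<\Bigl(\frac87\Bigr)^2. \tag{16}
$$

*Step 4: the relations at $n=2$.* Let $g=(b-a)/(1-b)$. Then $0\le g\le\tau$, $2y_2/X_1=1-g$ and $G\le g$. Dividing $(\mathrm I_2)$ by $X_1r_1$ gives

$$
|\xi|\ge2(1-g)(1+\zeta)-\tfrac87\ge\tfrac{22}{15}-\tfrac87=\tfrac{34}{105}. \tag{17}
$$

By (13), (15) and (16),

$$
1-\xi\le\tfrac{106}{15}\,b-27a\le\tfrac{106}{105}L\le\tfrac{106}{105}.
$$

So $\xi\ge-1/105$, and (17) forces $\xi>0$.

Define $Z=(1-g)^2+\tau/4-\xi$. We have $X_0/X_1=1+\tau$ and

$$
\frac{X_3}{X_2}-1=\frac{y_4-y_2}{X_2}\le\frac{1-y_2}{X_2}=\frac\tau\xi .
$$

Since $\kappa\le h/4$, identity $(\mathrm Q_2)$ gives $V_2\le h(Z/\xi+\tau/4)$. Together with $V_2\ge hL$, this means

$$
\xi\,(L-\tau/4)\le Z. \tag{18}
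$$

We now bound $Z$ in two ways. By (16),

$$
g^2+\tfrac\tau4\le\tfrac{31}{60}\tau\le\tfrac23\,b\le\tfrac{22}{15}\cdot\tfrac{13}{28}\,b\le2(1-g)\zeta .
$$

The first inequality in (17) then gives

$$
Z\le\tfrac17+g^2+\tfrac\tau4-2(1-g)\zeta\le\tfrac17 .
$$

It follows that $\xi\ge\frac67-\frac74\tau\ge\frac67-\frac94b$. Also $L-\tau/4\ge4.4\,b$. Thus (18) implies

$$
4.4\,b\,\bigl(\tfrac67-\tfrac94b\bigr)\le\tfrac17 .
$$

The left-hand side is concave in $b$ and exceeds $0.16$ at both $b=1/20$ and $b=4/19$. Hence $b<1/20$. This improves our bounds to $\xi>0.74$ and $\tau\le20b/19\le1/19$.

For the second bound, write $Z=1-\xi-2g+g^2+\tau/4$ and use (13):

$$
Z\le2g+g^2+\tfrac\tau4+2b-27a\le4.5\,b-27a .
$$

The left-hand side of (18) is at least $0.74\,(7b-9a-5b/19)\ge4.9\,b-7a$. So $0.4\,b+20a\le0$, which gives $b=0$. By (14), $a=a'=0$. ∎

*Proof of Theorem 1.* If $\kappa=0$, Eq. (4) gives $x_n\equiv0$. Thus $w_0$ and $w_1$ lie on one line through the origin of $\mathbb C$. Equation (3) is a second-order recurrence with real coefficients, so all $w_n$ lie on that line.

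Let $0<\kappa\le1/4$ and suppose that $y\not\equiv0$. Since $y_n\to0$, there is a rightmost site at which $|y_n|$ is maximal, and we translate it to $n=0$. Relations $(\mathrm I_n)$ and $(\mathrm Q_n)$ are homogeneous in $y$, so by (7) the Lemma applies to $y_n/y_0$. It gives $y_1=y_0$, contradicting the choice of the site.

Hence $y\equiv0$, and $x\equiv0$ by Eq. (4). The wedge product of Eq. (3) with $w_{n-1}$ now gives $w_{n-1}\wedge w_{n+2}=0$. Thus $w_0,\dots,w_3$ lie on one line through the origin. Equation (3) is a fourth-order recurrence with real coefficients that can be solved in both directions, so all $w_n$ lie on that line. ∎

### 2.3. Dynamical reduction

For the VA we need the decaying solutions of the linearized equation $(1-\epsilon K)\phi=0$, with $\kappa>0$. Substituting $\phi_n=\lambda^n$ and $z=\lambda+\lambda^{-1}$ gives

$$
1+2\sigma+2\epsilon\kappa-\epsilon z-\epsilon\kappa z^2=0.
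$$

The left-hand side is concave and positive at $z=\pm2$. There are therefore two stable multipliers, $\lambda_1\in(0,1)$ and $\lambda_2\in(-1,0)$.

Put $s=\lambda_1+\lambda_2$ and $m=-\lambda_1\lambda_2>0$. The symbol of $1-\epsilon K$ factors as $C(1-s\lambda-m\lambda^2)(1-s\lambda^{-1}-m\lambda^{-2})$. Comparing coefficients, and evaluating at $\lambda=1$, we obtain

$$
Cm=\epsilon\kappa,\qquad Cs(1-m)=\epsilon,\qquad C(1+s^2+m^2)=1+2\sigma,\qquad C(1-s-m)^2=1. \tag{19}
$$

Tails that decay to the right obey $\phi_n=s\phi_{n-1}+m\phi_{n-2}$. As $\epsilon\to0$, both multipliers have modulus asymptotic to $\sqrt{\epsilon\kappa}$. We will therefore keep both, in place of the single exponential used in Ref. [4].

## 3. The Variational Approximation

Square-summable solutions of Eq. (2) are the critical points of the Lagrangian

$$
\mathcal L(\phi)=\sum_n\Bigl(\tfrac12|\phi_n|^4-|\phi_n|^2\Bigr)+\epsilon\langle\phi,K\phi\rangle .
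$$

Its derivative in a direction $\chi$ is $2\operatorname{Re}\sum_n\chi_n^*F_n(\phi)$, and $K\le0$. As in Ref. [4], we split the lattice into a core $S=\{1,\dots,W\}$ and two tails. We first treat the tails exactly, which gives true solitons at finite coupling. We then linearize the tails, which gives the VA.

### 3.1. Nontrivial Phase Distributions

Let $(D\phi)_n=\phi_{n+1}+\phi_{n-1}+2h\phi_n$ and $A^2=1+\epsilon(2+4\kappa+h)$. Completing the square, as is done for spin chains in Ref. [11], gives

$$
\mathcal L(\phi)=\epsilon\kappa\|D\phi\|^2+\sum_n\Bigl(\tfrac12|\phi_n|^4-A^2|\phi_n|^2\Bigr). \tag{20}
$$

For $\kappa>1/4$ we have $h<1$, and $D$ annihilates the helix $Ae^{iqn}$ with $\cos q=-h$.

**Theorem 2.** *Let $\kappa>1/4$ and $\epsilon(1+\kappa)\le1/3$, and put $\delta=\min(h,1-h)$. For every integer $W\ge2+17/\delta^2$, Eq. (2) has a soliton with nontrivial phases such that $|\phi_n|<1/2$ outside $S$ and*

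$$
\sum_{n=2}^{W-1}|(D\phi)_n|^2+\frac1{2\epsilon\kappa}\sum_{n=1}^W\bigl(|\phi_n|^2-A^2\bigr)^2\le12A^2. \tag{21}
$$

*The powers of these solitons tend to infinity with $W$, so infinitely many of them are distinct.*

*Proof.* We use a saddle-point reduction [12], maximizing over the tails and minimizing over the core. Write $\phi=B+v$, where $B$ is supported in $S$ and $v\in\ell^2$ is supported outside $S$. Impose the constraints $|B_n|\le8/5$ and $|v_n|\le1/2$.

*The tails.* The second derivative of $\mathcal L$ in a tail direction $\chi$ is at most

$$
\sum_n(6|v_n|^2-2)|\chi_n|^2\le-\tfrac12\|\chi\|^2 .
$$

So for each $B$ there is a unique maximizer $v(B)$ in the closed convex set of admissible tails.

Suppose that $|v_n|=1/2$ at some site. A tail site has core neighbors on one side at most, so

$$
\frac{\operatorname{Re}(v_n^*F_n)}{|v_n|}\le\tfrac12\bigl(\tfrac14-1-2\sigma\bigr)+\sigma\bigl(\tfrac85+\tfrac12\bigr)=-\tfrac38+\tfrac{11}{10}\sigma<0 .
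$$

Decreasing $|v_n|$ would then increase $\mathcal L$, which is impossible. Since $v_n\to0$, the maximizer is an interior point, and $F_n=0$ outside $S$. By the implicit function theorem, $v(B)$ is smooth. Thus $\Lambda(B)=\mathcal L(B+v(B))$ is smooth, with derivative $2\operatorname{Re}\sum_{n\in S}\chi_n^*F_n$.

*The core.* Let $B$ minimize $\Lambda$ over the compact set of admissible cores. If $|B_n|=8/5$ at some site, then

$$
\frac{\operatorname{Re}(B_n^*F_n)}{|B_n|}\ge\tfrac85\bigl(\tfrac{64}{25}-1-4\sigma\bigr)>0,
$$

and decreasing $|B_n|$ would decrease $\Lambda$. So the minimum is interior, and $\phi=B+v(B)$ solves Eq. (2).

*Comparison with a helix.* Let $H_n=Ae^{iqn}$ in $S$ and $H_n=0$ elsewhere. This core is admissible, because $A^2<1+4\sigma\le7/3$. The sequence $DH$ has modulus $A$ at $n=0,1,W,W+1$ and vanishes elsewhere. By Eq. (20),

$$
\mathcal L(H)=4\epsilon\kappa A^2-\tfrac12WA^4 .
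$$

Admissible tails satisfy $\mathcal L(v)\le-\frac78\|v\|^2$, and the restriction of $\epsilon KH$ to the tails has norm at most $2\sigma A$. Therefore

$$
\Lambda(H)-\mathcal L(H)\le\max_{t\ge0}\bigl(4\sigma At-\tfrac78t^2\bigr)=\tfrac{32}7\sigma^2A^2\le8\epsilon\kappa A^2,
$$

where we used $\sigma\le1/3$ and $\sigma\le5\epsilon\kappa$. Since $v=0$ is admissible,

$$
\mathcal L(B)\le\Lambda(B)\le\Lambda(H)\le12\epsilon\kappa A^2-\tfrac12WA^4 .
$$

By Eq. (20), this implies (21). In particular, the power is at least $WA^2-O(\sqrt W)$.

*The phases are nontrivial.* Suppose that $\phi$ is real after a phase shift. In $S$, write $\phi_n=Ae_n(1+d_n)$ with $e_n=\pm1$ and $d_n\ge-1$. Then $(|\phi_n|^2-A^2)^2\ge A^4d_n^2$. Also $A^2\ge1+4\epsilon\kappa\ge7\epsilon\kappa$. Denoting the first sum in (21) by $A^2N^2$, we obtain

$$
N^2+\tfrac72\|d\|^2\le12 .
$$

For any choice of signs, $|e_{n+1}+e_{n-1}+2he_n|\ge2\delta$. Since $\|D\|\le4$,

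$$
2\delta\sqrt{W-2}\le N+4\|d\|\le\sqrt{12\,(1+32/7)}<\sqrt{68}.
$$

This contradicts the assumption on $W$. ∎

If $\epsilon<4/15$, the condition $\epsilon(1+\kappa)\le1/3$ holds on an interval of $\kappa$ immediately above $1/4$. Theorems 1 and 2 thus give

$$
\inf\{\kappa\ge0:\ \text{Eq. (2) has a nontrivial-phase soliton}\}=\tfrac14\qquad(0<\epsilon<\tfrac4{15}),
$$

and the infimum is not attained. At $\epsilon=0.1$, a value used in Ref. [4], Theorem 2 applies for all $1/4<\kappa\le7/3$.

### 3.2. The ansatz and its accuracy

We now turn to the bifurcations of solitons with a prescribed core. Fix $W\ge2$ and $j\ge0$, and let $S_j=\{n_-,\dots,n_+\}$ with $n_-=1-2j$ and $n_+=W+2j$. Our ansatz has free complex parameters $B_n$:

$$
\psi_n=\begin{cases}
s\psi_{n+1}+m\psi_{n+2},& n<n_-,\\
B_n,& n\in S_j,\\
s\psi_{n-1}+m\psi_{n-2},& n>n_+ .
\end{cases} \tag{22}
$$

This is a variational form of the projection boundary conditions used to compute homoclinic orbits [13].

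Let $\mathcal L_j(\phi)=\mathcal L(\phi)-\frac12\sum_{n\notin S_j}|\phi_n|^4$. This functional is quadratic and strictly concave in the tails. By Sec. 2.3, the tails in (22) are its unique critical point for given $B$. Their contribution to $\mathcal L_j$ is $\epsilon\operatorname{Re}\langle\psi-B,KB\rangle$, where $B$ is extended by zero. Evaluating this with Eq. (19) gives the effective Lagrangian

$$
\mathcal L_{\rm eff}(B)=\mathcal L(B)+C\Bigl[|sB_{n_+}+mB_{n_+-1}|^2+|sB_{n_-}+mB_{n_-+1}|^2+m^2|B_{n_+}|^2+m^2|B_{n_-}|^2\Bigr]. \tag{23}
$$

A *VA solution* is a profile (22) for which $B$ is a critical point of $\mathcal L_{\rm eff}$. Equivalently, it is a critical point of $\mathcal L_j$ in $\ell^2$.

In the AC limit, consider the profiles equal to $e^{i\theta_n}$ in $S$ and zero elsewhere, with the gauge fixed by $\theta_1=0$. The persistence condition of Ref. [3] is $\nabla\Phi_0=0$, where

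$$
\Phi_0(\theta,\kappa)=\sum_{n=1}^{W-1}\cos(\theta_{n+1}-\theta_n)+\kappa\sum_{n=1}^{W-2}\cos(\theta_{n+2}-\theta_n).
$$

**Theorem 3.** *The following hold for all sufficiently small $\epsilon>0$, with neighborhoods and constants independent of $\epsilon$.*

*(a) Let $\theta^*$ be a nondegenerate critical point of $\Phi_0(\cdot,\kappa)$. Near the corresponding AC profile there is, up to a phase shift, exactly one soliton $\phi$ and one VA solution $\psi$. They satisfy $\|\phi-\psi\|_{\ell^2}=O(\epsilon^{3j+3})$.*

*(b) Let $\theta^*$ have entries in $\{0,\pi\}$, and let $\kappa_0>0$ be a simple zero of $\det\nabla^2\Phi_0(\theta^*,\kappa)$. Near this AC profile and $\kappa=\kappa_0$, the nontrivial-phase solitons form one curve $(\phi(\mu),\kappa(\mu))$, $0<|\mu|<\mu_0$. The curve meets the trivial-phase branch at $\mu=0$, and $\kappa(\mu)$ is even. The same is true of the VA solutions $(\psi(\mu),\kappa_{\rm VA}(\mu))$. Uniformly in $|\mu|<\mu_0$,*

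$$
\|\phi(\mu)-\psi(\mu)\|_{\ell^2}=O(\epsilon^{3j+3}),\qquad \kappa(\mu)-\kappa_{\rm VA}(\mu)=O(\epsilon^{4j+3}).
$$

*In particular, the VA gives the critical value $\kappa(0)$ with error $O(\epsilon^{4j+3})$.*

*Proof.* We apply the Lyapunov–Schmidt reduction (cf. Ref. [14]) to $\mathcal L$ and $\mathcal L_j$ simultaneously. Write $\phi_n=\rho_ne^{i\theta_n}$ in $S$ and $\phi_n=v_n$ outside $S$.

At $\epsilon=0$, both functionals are critical with respect to $z=(\rho,v)$ at $\rho_n=1$, $v=0$. Their common Hessian there is $4$ on the $\rho$ variables and $-2$ on the $v$ variables. The analytic implicit function theorem gives locally unique critical points $z$ and $z_j$. They are analytic in $(\theta,\kappa,\epsilon)$ for all $\theta$, bounded $\kappa$ and small $|\epsilon|$.

Outside $S$, the profile given by $z_j$ satisfies $(1-c_n|v_n|^2)v_n=\epsilon(K\phi)_n$ with $c_n\in\{0,1\}$. Its norm outside $S_0=S$ is $O(\epsilon)$. Since $K$ has range two, its norm outside $S_i$ is at most $O(\epsilon)$ times its norm outside $S_{i-1}$. Its norm outside $S_j$ is therefore $O(\epsilon^{j+1})$.

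It follows that $z_j$ satisfies the equation for $z$ with residual $O(\epsilon^{3j+3})$, so $z-z_j=O(\epsilon^{3j+3})$. Because $z$ is a critical point,

$$
\mathcal L(z)-\mathcal L_j(z_j)=\bigl[\mathcal L(z)-\mathcal L(z_j)\bigr]+\bigl[\mathcal L(z_j)-\mathcal L_j(z_j)\bigr]=O(\epsilon^{6j+6})+O(\epsilon^{4j+4}).
$$

Define

$$
\Phi=\frac{\mathcal L(z)+W/2}{2\epsilon}+(1+\kappa)W,
$$

and define $\Phi_{\rm VA}$ in the same way from $\mathcal L_j(z_j)$. Both functions are analytic and equal $\Phi_0$ at $\epsilon=0$. Their critical points in $\theta$ correspond exactly to the solitons and the VA solutions near the AC profiles.

The difference $\Phi-\Phi_{\rm VA}$ is $\epsilon^{4j+3}$ times an analytic function. Hence its derivatives in $\theta$ and $\kappa$ are also $O(\epsilon^{4j+3})$. Part (a) follows from the implicit function theorem.

For part (b) we use the argument of Ref. [15] with $\epsilon$ as a parameter. By complex conjugation, $\Phi$ and $\Phi_{\rm VA}$ are even about $\theta^*$. So $\theta^*$ is always critical, and the corresponding profiles are real.

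Let $\mathcal H(\kappa)=\nabla^2\Phi_0(\theta^*,\kappa)$. Since $\mathcal H$ is symmetric and $\kappa_0$ is a simple zero of its determinant, the kernel of $\mathcal H(\kappa_0)$ is spanned by one vector $p_0$, and $\langle p_0,\mathcal H'(\kappa_0)p_0\rangle\ne0$. Projecting $\nabla\Phi=0$ onto $p_0^\perp$ shows that every other nearby critical point has the form $\theta^*+\mu(p_0+p)$, with $p\perp p_0$ small. Such a point is critical exactly when

$$
\mu^{-1}\nabla\Phi\bigl(\theta^*+\mu(p_0+p),\kappa,\epsilon\bigr)=0 .
$$

The left-hand side is analytic and even in $\mu$. It vanishes at $(p,\kappa,\mu,\epsilon)=(0,\kappa_0,0,0)$. Its derivative in $(p,\kappa)$ at that point is

$$
(\dot p,\dot\kappa)\mapsto\mathcal H(\kappa_0)\dot p+\dot\kappa\,\mathcal H'(\kappa_0)p_0,
$$

which is invertible. The equation thus determines $(p,\kappa)$ uniquely as functions of $(\mu,\epsilon)$, even in $\mu$.

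The corresponding equation for $\Phi_{\rm VA}$ differs from it by $O(\epsilon^{4j+3})$, uniformly in $\mu$, and hence so do the solutions. Combining this with $z-z_j=O(\epsilon^{3j+3})$ gives the estimate for the profiles. ∎

Part (b) applies to the three bifurcations of nontrivial-phase solitons studied in Ref. [4]. Computing the Hessian with the successive phase differences as variables gives:

| Branches in Ref. [4] | Phase differences of $\theta^*$ | Determinant | $\kappa_0$ |
|---|---|---|---|
| (e)–(f) | $(\pi,\pi)$ | $1-2\kappa$ | $1/2$ |
| (g)–(h) | $(\pi,\pi,\pi)$ | $(1-\kappa)(1-3\kappa)$ | $1/3$ |
| (h)–(i) | $(\pi,0,\pi)$ | $(1+\kappa)(\kappa-1)$ | $1$ |

### 3.3. The three-site soliton

For $W=3$ and $j=0$, the nontrivial-phase VA solution can be found explicitly. By Eqs. (19) and (23), the Euler–Lagrange equations are $MB=0$, where

$$
M=\begin{pmatrix}
|B_1|^2/C-1&s&m\\
s&|B_2|^2/C-1-s^2+m^2&s\\
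m&s&|B_3|^2/C-1
\end{pmatrix}.
$$

The phases are nontrivial exactly when $\operatorname{Re}B$ and $\operatorname{Im}B$ are linearly independent. Both vectors lie in the kernel of $M$, so $M$ then has rank one. This forces its diagonal to be $(m,\,s^2/m,\,m)$, that is,

$$
|B_1|^2=|B_3|^2=C(1+m),\qquad |B_2|^2=C(1+m)\Bigl(1-m+\frac{s^2}m\Bigr). \tag{24}
$$

The remaining equation is $m(B_1+B_3)+sB_2=0$. It says that the outer sites have phases $\pm\Delta\theta$ relative to the central one, with

$$
\cos\Delta\theta=-\frac s{2m}\sqrt{1-m+\frac{s^2}m}. \tag{25}
$$

As $\epsilon\to0$, this reduces to the condition $\cos\Delta\theta=-1/(2\kappa)$ of Ref. [3].

The bifurcation occurs at $\cos\Delta\theta=-1$. In terms of $\nu=m/s$, this condition reads $m=\nu^2(4\nu^2-1)/(1-\nu^2)$. Substituting into Eq. (19) gives the bifurcation curve of the VA:

$$
\kappa=\frac{\nu(1-\nu^2)}{1-4\nu^4},\qquad
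\epsilon=\frac{\nu(4\nu^2-1)(1-4\nu^4)}{(1+\nu)^2(1-4\nu^3)^2},\qquad \tfrac12<\nu<4^{-1/3}. \tag{26}
$$

With $\nu=\frac12+d$, we have

$$
\kappa=\tfrac12+\tfrac53d+\tfrac{58}9d^2+O(d^3),\qquad \epsilon=\tfrac83d\,(1+11d)+O(d^3).
$$

By Theorem 3(b), the critical value for the exact three-site soliton is therefore

$$
\kappa_c(\epsilon)=\frac12+\frac58\,\epsilon-\frac{107}{64}\,\epsilon^2+O(\epsilon^3). \tag{27}
$$

Equation (26) can be compared with the values reported in Ref. [4].

- The choice $\nu=0.5268$ gives $(\epsilon,\kappa)\approx(0.100,\,0.550)$. For $\epsilon=0.1$ (their Fig. 4), that work reports the numerical value $0.551$ and the variational prediction $0.538$.
- The choice $\nu=0.548$ gives $(\epsilon,\kappa)\approx(0.252,\,0.600)$. The reported bifurcation for $\kappa=0.6$ is at $\epsilon\approx0.25$.

These comparisons are illustrative, since we have not computed the constants in Theorem 3.

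The same calculation shows that Theorem 1 depends on the nonlinearity. Replace $|\phi_n|^2$ in Eq. (2) by a fixed potential that takes the values (24) on three consecutive sites and vanishes elsewhere. The matrix $M$ then has rank one, so the resulting linear equation has two independent decaying solutions. It therefore has solutions with nontrivial phases for *every* $\kappa>0$. For $\kappa\le1/4$, Theorem 1 says that no such solution can generate its own potential.

## 4. Conclusions

We have determined the NNN coupling needed for nontrivial-phase solitons in the focusing DNLS chain. None exists for $0\le\kappa\le1/4$, at any coupling strength and for any arrangement of humps. For $\kappa>1/4$ and $\epsilon(1+\kappa)\le1/3$, the Lagrangian produces infinitely many, with nearly helical cores. The critical value of an individual branch moves with $\epsilon$, as Eq. (27) shows, but the threshold for the whole family stays at $1/4$ for all $\epsilon<4/15$. We have also given a VA whose error is controlled for complex profiles and uniformly through their bifurcations.

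Several questions remain open. Our results do not decide existence for $\kappa>1/4$ when $\epsilon(1+\kappa)>1/3$, nor do they address the stability of the solitons in Theorem 2. The bound on $W$ in that theorem is not optimized. Finally, identity (6) is specific to couplings of range two, and it would be interesting to know whether a similar maximum principle holds for longer ranges.
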